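\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Galois conjugates and unlikely intersections]
{Galois conjugates and unlikely intersections with curves in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Habegger and Pila that the
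Zilber-Pink Conjecture holds for curves in abelian varieties over number
fields. It rests on Faltings's theorem on rational points of curves and on
Zhang's inequality for the essential minimum. It requires neither
o-minimality nor R\'emond's height bound.

\medskip

Nous donnons une preuve courte du th\'eor\`eme de Habegger et Pila selon
lequel la conjecture de Zilber-Pink vaut pour les courbes dans les
vari\'et\'es ab\'eliennes sur un corps de nombres. Elle repose sur le
th\'eor\`eme de Faltings sur les points rationnels des courbes et sur
l'in\'egalit\'e de Zhang pour le minimum essentiel. Elle n'utilise ni
l'o-minimalit\'e ni la borne de hauteur de R\'emond.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to prove the Zilber-Pink Conjecture for a curve in an abelian
variety over a number field by studying differences of Galois conjugates.
Curves and subvarieties are understood to be geometrically irreducible.
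Number fields $K$ are subfields of $\CC$, and $\Kbar$ is the algebraic
closure of $K$ in $\CC$.

For an abelian variety $X$ over $K$ we set
\[
X^{[2]}=\bigcup_{\dim G\le \dim X-2}G(\Kbar),
\]
the union being over algebraic subgroups $G$ of $X_{\Kbar}$, connected or
not. The following is the main unconditional result of Habegger and Pila
\cite[Theorem 1.1]{HP}.

\begin{theorem}\label{thm:main}
Let $V$ be a curve in an abelian variety $X$, both defined over a number
field $K$. Suppose that no algebraic subgroup other than $X$ contains $V$.
Then only finitely many points of $V(\Kbar)$ lie in $X^{[2]}$.
\end{theorem}

The analogue for tori is due to Maurin \cite{Maurin}. Cases of Theorem
\ref{thm:main} with restrictions on $X$ had been obtained by Viada,
R\'emond, Ratazzi, Carrizosa, and Galateau; see the introduction of
\cite{HP}. Barroero, K\"uhne, and Schmidt \cite{BKS} extended the theorem to
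semiabelian varieties.

Let us recall the known proofs. Habegger and Pila start from R\'emond's
height bound \cite{Remond}, a consequence of his generalised Vojta
inequality. They pass from bounded height to finiteness using Masser's height
lower bound \cite{Masser}, the geometry of numbers, a refinement of the
Pila-Wilkie Theorem, and Ax's Theorem. For curves whose Jacobian surjects
onto $X$, Dogra and Pandit \cite{DP} replace this second step by a $p$-adic
argument with arithmetic jet spaces. A recent preprint of OpenAI \cite{OAI}
treats subvarieties of any dimension by combining Ax's Theorem, a generalised
Vojta inequality, arithmetic bigness, and the Product Theorem. A result for
all mixed Shimura varieties is announced in \cite{OAI2}.

\medskip

We deduce Theorem \ref{thm:main} from a statement in which no algebraic
subgroups appear. Let $C$ be a smooth projective curve of positive genus over
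$K$, embedded in its Jacobian $J$ by means of a $K$-rational point. Fix an
ample symmetric line bundle $\cL$ on $J$. Its N\'eron-Tate height is the
square of a norm $|\cdot|$ on $J(\Kbar)\otimes\RR$. Write $\End(J)$ for the
ring of endomorphisms over $\Kbar$. An element $\psi\in\End(J)\otimes\RR$
acts on $J(\Kbar)\otimes\RR$ and on the complex tangent space $T_0(J)$. Its
\emph{rank} is its rank over $\CC$ on the latter. For $P\in C(\Kbar)$ we
define
\[
\diam_\psi(P)=\max\{|\psi(x-y)|;\ x\text{ and }y
\text{ are conjugates of }P\text{ over }K\}.
\]

\begin{theorem}\label{thm:diam}
If $\psi\in\End(J)\otimes\RR$ has rank at least $2$, there is $\epsilon>0$
such that
\[
\diam_\psi(P)\ge\epsilon(1+|P|)
\]
for all but finitely many $P\in C(\Kbar)$.
\end{theorem}

The proof takes place on the surface $C\times C$ and has two steps. In
Section \ref{sec:mumford} the Riemann-Roch Theorem shows that $|\psi(x-y)|$
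is large for points of large height, unless $x$ and $y$ have the same image
in a fixed curve of genus at least $2$. By Faltings's Theorem, only finitely
many points have all their conjugates in one fibre. In Section
\ref{sec:equi} we treat points of bounded height. If their diameters tended
to $0$, then pairs of conjugates would equidistribute towards a measure whose
density vanishes on the diagonal. This measure would also be the square of a
measure on $C(\CC)$, which is impossible.

Beyond basic facts on abelian varieties and heights, for which we refer to
\cite{BL,BG}, we thus quote two results. One is the Mordell Conjecture
\cite{Faltings}, applied to one curve over one number field. It cannot be
avoided, as Theorem \ref{thm:main} implies it; see Remark \ref{rem:mordell}.
The other is Zhang's inequality \cite{Zhang95}. We use no result from
\cite{HP}, no Vojta-type inequality, no transcendence theory, and no point
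counting. We do not address the conditional or higher dimensional results of
\cite{HP}.

\medskip

Several of the ideas come from earlier work. Comparing a point with its
conjugates on an auxiliary surface is the strategy of Bombieri, Masser, and
Zannier \cite{BMZ}, which they used with Habegger \cite{BHMZ} to reprove
Maurin's Theorem. Section \ref{sec:mumford} is a variation on Mumford's gap
principle \cite{Mumford}. Compactness in a space of real homomorphisms
underlies the height bounds of R\'emond and of Habegger \cite{Habegger}.
Section \ref{sec:equi} uses the variational principle of Szpiro, Ullmo, and
Zhang \cite{SUZ}, and it exploits a vanishing density as Ullmo \cite{Ullmo}
and Zhang \cite{Zhang98} did for the Bogomolov Conjecture. DeMarco and
Mavraki \cite{DM} connected equidistribution for $\RR$-divisors with unlikely
intersections on elliptic surfaces. The closest work is \cite{OAI}, which
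passes to a limit of orthogonal projections, as we do in Section
\ref{sec:unlikely}, and also adapts the method of Ullmo and Zhang to this
limit. What we believe to be new is the reduction of the height bound to the
Mordell Conjecture through Lemma \ref{lem:mumford}, and the use of a product
measure in Proposition \ref{prop:bounded}.

\section{Real endomorphisms}\label{sec:real}

Let $C$, $J$, and $\cL$ be as in the introduction. Replacing $K$ by a finite
extension cannot increase $\diam_\psi(P)$. So we assume from now on that
$K\not\subseteq\RR$ and that all endomorphisms of $J$ are defined over $K$.
We write line bundles additively and allow rational coefficients.

\subsection{Heights and projections}

Let $H$ be the positive definite hermitian form on $T_0(J)$ attached to
$\cL$. The finite dimensional algebra $\End(J)\otimes\RR$ acts faithfully on
$T_0(J)$, because $\End(J)$ acts faithfully on the period lattice. We give it
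the operator norm $\|\cdot\|$ with respect to $H$.

If $\varphi\in\End(J)\otimes\QQ$ and $n\varphi\in\End(J)$ with $n\ge1$, we
put $\varphi^*\cL=n^{-2}(n\varphi)^*\cL$. This symmetric $\QQ$-line bundle
has hermitian form $H(\varphi\,\cdot,\varphi\,\cdot)$ and N\'eron-Tate height
$z\mapsto|\varphi z|^2$.

\begin{lemma}\label{lem:real}
\begin{enumerate}
\item[(i)] We have $|\psi z|\le\|\psi\|\,|z|$ for all
$\psi\in\End(J)\otimes\RR$ and $z\in J(\Kbar)$.
\item[(ii)] Let $B\subseteq J$ be an abelian subvariety. The orthogonal
projection $\psi_B$ of $T_0(J)$ with kernel $T_0(B)$ lies in
$\End(J)\otimes\QQ$. If a positive multiple of $z\in J(\Kbar)$ lies in $B$,
then $|\psi_Bz|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $z$ both sides in (i) are continuous in $\psi$, so we may take
$\psi\in\End(J)\otimes\QQ$. For any rational $c>\|\psi\|^2$ the hermitian
form of $c\cL-\psi^*\cL$ is positive definite. Hence this bundle is ample and
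its N\'eron-Tate height $c|z|^2-|\psi z|^2$ is non-negative.

For (ii), the orthogonal complement of $T_0(B)$ is the tangent space of an
abelian subvariety $B'$, and addition $B\times B'\to J$ is an isogeny
\cite[\S5.3]{BL}. Up to this isogeny $\psi_B$ is the projection to $B'$. So a
positive multiple of $\psi_B$ is an endomorphism vanishing on $B$.
\end{proof}

\subsection{The difference map}

Let $p_1,p_2:J\times J\to J$ be the projections, let $\delta=p_1-p_2$, and
let
\[
S=C\times C\subseteq J\times J .
\]
For a symmetric $\QQ$-line bundle $\cN$ on $J\times J$ we write $\hat h_\cN$
for its N\'eron-Tate height. We write $\omega_\cN$ for the restriction to
$S(\CC)$ of the translation invariant $(1,1)$-form representing $c_1(\cN)$.
We will use
\[
\cM=p_1^*\cL+p_2^*\cL
\quad\text{and}\quad
\cL_\varphi=\delta^*\varphi^*\cL
\quad\text{for }\varphi\in\End(J)\otimes\QQ .
\]
Their heights at $(x,y)$ are $|x|^2+|y|^2$ and $|\varphi(x-y)|^2$,
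respectively. The bundle $\cM$ is ample, and so is $\cL_\varphi+\tau\cM$ for
every rational $\tau>0$.

Until the end of Section \ref{sec:equi} we fix $\psi\in\End(J)\otimes\RR$ of
rank $r\ge2$. Write $H(\psi v,\psi v)=\sum_{j=1}^r|\ell_j(v)|^2$ with
independent $\CC$-linear forms $\ell_j$ on $T_0(J)$. The invariant
differentials $d\ell_j$ restrict to holomorphic $1$-forms $\theta_j$ on
$C(\CC)$. These are linearly independent because $J$ is the Jacobian of $C$.
On $S(\CC)$ we define
\begin{equation}\label{eq:omega}
\omega=\frac{i}{2}\sum_{j=1}^r\xi_j\wedge\overline{\xi_j}
\quad\text{where}\quad
\xi_j=p_1^*\theta_j-p_2^*\theta_j .
\end{equation}
This semipositive form is the pull-back under $\delta$ of the invariant form
attached to $H(\psi\,\cdot,\psi\,\cdot)$. Therefore
\begin{equation}\label{eq:limit}
\omega_{\cL_\varphi}\to\omega
\quad\text{uniformly on $S(\CC)$ as }\varphi\to\psi .
\end{equation}

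\begin{lemma}\label{lem:omega}
The form $\omega^2$ vanishes at each point of the diagonal of $S$, and
$\int_S\omega^2>0$.
\end{lemma}

\begin{proof}
At a point of the diagonal all $\xi_j$ annihilate the tangent line of the
diagonal, so $\omega$ is degenerate there. Next, $t=\theta_2/\theta_1$ is a
non-constant rational function, so
\[
\xi_1\wedge\xi_2=(t\circ p_1-t\circ p_2)\,p_1^*\theta_1\wedge p_2^*\theta_1
\]
is not identically zero. Wherever it is non-zero, $\omega$ is positive.
\end{proof}

\section{A Mumford inequality}\label{sec:mumford}

In this section we deal with points of large height. We study the inequality
\begin{equation}\label{eq:mumford}
|\psi(x-y)|^2\ge\eta\,(|x|^2+|y|^2)-c
\end{equation}
for $(x,y)\in S(\Kbar)$, where $\eta$ and $c$ are positive constants.

\begin{lemma}\label{lem:big}
Let $W\subseteq S$ be a subvariety over $\Kbar$ of dimension $d\in\{1,2\}$
with $\int_W\omega^d>0$. There are $\eta,c>0$ such that \eqref{eq:mumford}
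holds on a Zariski open and dense subset of $W$.
\end{lemma}

\begin{proof}
Consider $\cN=\cL_\varphi-3\eta\cM$ with $\varphi\in\End(J)\otimes\QQ$ and
rational $\eta>0$. As $(\varphi,\eta)\to(\psi,0)$, we have by
\eqref{eq:limit}
\[
(\cN^d\cdot W)\to\int_W\omega^d
\quad\text{and}\quad
(\cN\cdot\cM^{d-1}\cdot W)\to\int_W\omega\wedge\omega_\cM^{d-1}.
\]
The first limit is positive by hypothesis. So is the second, as $\omega$ is
semipositive and not identically zero on $W$. We fix $\eta$, and then
$\varphi$, so that both intersection numbers are positive and
$4\|\varphi-\psi\|^2\le\eta$.

By Riemann-Roch, a positive multiple of $\cN|_W$ has a non-zero section; see
\cite[Corollary V.1.8]{Hartshorne} for the case $W=S$. Away from the zeros of
this section $\hat h_\cN$ is bounded from below on $W$. So there is $c>0$
such that
\[
|\varphi(x-y)|^2\ge3\eta(|x|^2+|y|^2)-2c
\]
on this open set. On the other hand, Lemma \ref{lem:real}(i) gives
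\[
|\varphi(x-y)|^2\le2|\psi(x-y)|^2+2\|\varphi-\psi\|^2|x-y|^2
\le2|\psi(x-y)|^2+\eta(|x|^2+|y|^2).
\]
The two bounds together yield \eqref{eq:mumford}.
\end{proof}

Next we describe the exceptional set.

\begin{lemma}\label{lem:mumford}
There are $\eta,c>0$, a smooth projective curve $C'$ of genus at least $2$,
and a non-constant morphism $\pi:C\to C'$ over $\Kbar$ such that
\eqref{eq:mumford} holds whenever $\pi(x)\ne\pi(y)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:omega} and \ref{lem:big}, an inequality \eqref{eq:mumford}
holds outside finitely many curves $W\subseteq S$ defined over $\Kbar$. We
apply Lemma \ref{lem:big} to those with $\int_W\omega>0$, decrease $\eta$
accordingly, and increase $c$ so as to cover also the finitely many points
left over on them. Then \eqref{eq:mumford} holds outside curves
$W_1,\dots,W_m$ with $\int_{W_k}\omega=0$. By \eqref{eq:omega}, every $\xi_j$
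pulls back to zero on the normalisation $\widetilde W_k$ of $W_k$.

Let $\Theta$ be the kernel of the $\Kbar$-linear map
\[
p_1^*-p_2^*:H^0(C_{\Kbar},\Omega^1)\longrightarrow
\bigoplus_{k=1}^mH^0(\widetilde W_k,\Omega^1).
\]
Then $\Theta\otimes_{\Kbar}\CC$ contains $\theta_1$ and $\theta_2$, so we can
choose linearly independent $\theta,\theta'\in\Theta$. Define rational
functions on $C$ by
\[
t=\theta'/\theta\quad\text{and}\quad s=dt/\theta .
\]
Here $t$ is non-constant and $s\ne0$. Let $\pi:C\to C'$ be the morphism of
smooth projective curves given by $\Kbar(s,t)\subseteq\Kbar(C)$.

The forms $\theta=dt/s$ and $\theta'=t\,dt/s$ are pull-backs of rational
$1$-forms on $C'$. In characteristic $0$ the pull-back of a $1$-form with a
pole has a pole. So $C'$ carries two independent regular $1$-forms, and its
genus is at least $2$.

At least one of $p_1,p_2$ is non-constant on $\widetilde W_k$. As
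$p_1^*\theta=p_2^*\theta$ there and $\theta\ne0$, both are. From
$\theta,\theta'\in\Theta$ we obtain first $t\circ p_1=t\circ p_2$ and then
$s\circ p_1=s\circ p_2$ on $\widetilde W_k$. Hence $\pi(x)=\pi(y)$ for all
$(x,y)\in W_k$, which proves the lemma.
\end{proof}

\begin{theorem}[Faltings \cite{Faltings}]\label{thm:faltings}
A smooth projective curve of genus at least $2$ over a number field $K'$ has
only finitely many $K'$-rational points.
\end{theorem}

\begin{proposition}\label{prop:large}
There are $\eta,c>0$ such that $\diam_\psi(P)^2\ge2\eta|P|^2-c$ for all but
finitely many $P\in C(\Kbar)$.
\end{proposition}

\begin{proof}
Take $\eta$, $c$, and $\pi:C\to C'$ from Lemma \ref{lem:mumford}. Let $K'$ be
a finite extension of $K$ over which $C'$ and $\pi$ are defined. By Theorem
\ref{thm:faltings} the set $\pi^{-1}(C'(K'))$ is finite. If $P$ lies outside
it, some $\sigma\in\Gal(\Kbar/K')$ satisfies
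$\pi(\sigma P)=\sigma\pi(P)\ne\pi(P)$. We apply \eqref{eq:mumford} to
$(\sigma P,P)$ and use $|\sigma P|=|P|$.
\end{proof}

\section{Equidistribution of pairs of conjugates}\label{sec:equi}

\subsection{Zhang's inequality}

Let $\overline\cN$ be an ample line bundle $\cN$ on $S$, defined over $K$,
with a semipositive adelic metric in the sense of \cite{Zhang95}. It
determines an absolute height $h_{\overline\cN}$ on $S(\Kbar)$. Its
arithmetic self-intersection number determines the height
\[
h_{\overline\cN}(S)=\frac{(\overline\cN{}^3)}{3[K:\QQ](\cN^2)} .
\]

\begin{theorem}[Zhang]\label{thm:zhang}
With $Z$ running over the proper Zariski closed subsets of $S$, we have
\[
\inf_{z\in S(\Kbar)}h_{\overline\cN}(z)\le h_{\overline\cN}(S)
\le\sup_Z\inf_{z\in(S\smallsetminus Z)(\Kbar)}h_{\overline\cN}(z).
\]
\end{theorem}

\begin{proof}
Both inequalities are contained in \cite[Theorem 1.10]{Zhang95}.
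\end{proof}

We apply this after perturbing the metric at one place, as in \cite{SUZ}. Put
$dd^c=\frac{i}{\pi}\partial\overline\partial$ and $\kappa=[K:\QQ]/2$. For a
smooth real $(1,1)$-form $\alpha$ with $\int_S\alpha^2>0$ and a smooth
function $f:S(\CC)\to\RR$, we set $\alpha_f=\alpha+dd^cf$ and
\[
E(\alpha,f)=
\frac{\int_Sf\,(\alpha^2+\alpha\wedge\alpha_f+\alpha_f^2)}{3\int_S\alpha^2}.
\]

\begin{corollary}\label{cor:zhang}
Let $F_1,F_2,\ldots\subseteq S(\Kbar)$ be finite non-empty sets, stable under
$\Gal(\Kbar/K)$, with $\#(F_n\cap W)/\#F_n\to0$ for every curve
$W\subseteq S$. Let $\cN$ be an ample symmetric $\QQ$-line bundle on
$J\times J$ over $K$, and let $f:S(\CC)\to\RR$ be smooth with
$\omega_\cN+dd^cf$ positive. Then
\[
\liminf_{n\to\infty}\frac1{\#F_n}\sum_{z\in F_n}
\bigl(\kappa\,\hat h_\cN(z)+f(z)\bigr)\ge E(\omega_\cN,f).
\]
\end{corollary}

\begin{proof}
Both sides are homogeneous of degree $1$ in $(\cN,f)$, so we may assume that
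$\cN$ is a symmetric line bundle. We restrict its canonical adelic metric
\cite[\S2]{Zhang95} to $S$. This metric is semipositive, its height is
$\hat h_\cN$, and its curvature at the complex place given by $K\subseteq\CC$
is $\omega_\cN$. Since $\hat h_\cN\ge0$, the first inequality of Theorem
\ref{thm:zhang} shows that the height of $S$ is non-negative.

Now multiply the metric at this place by $e^{-f}$. The curvature becomes
$\omega_\cN+dd^cf$, so the metric remains semipositive. The height of a point
changes by $\kappa^{-1}$ times the mean of $f$ over its Galois orbit. By
multilinearity of the intersection product, the height of $S$ changes by
$\kappa^{-1}E(\omega_\cN,f)$. Let $\epsilon>0$. By the second inequality of
Theorem \ref{thm:zhang}, the new height is at least
$\kappa^{-1}E(\omega_\cN,f)-\epsilon$ outside finitely many curves. It is
also bounded from below on all of $S(\Kbar)$. We average it over $F_n$, let
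$n\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\subsection{Points of bounded height}

\begin{proposition}\label{prop:bounded}
Let $P_1,P_2,\ldots\in C(\Kbar)$ be pairwise distinct with $|P_n|\le R$ for
some $R$ and all $n$. Then $\diam_\psi(P_n)$ does not tend to $0$.
\end{proposition}

\begin{proof}
Suppose $\diam_\psi(P_n)\to0$. Let $\Sigma_n$ be the Galois orbit of $P_n$
over $K$ and put $F_n=\Sigma_n\times\Sigma_n$. Northcott's Theorem gives
$\#\Sigma_n\to\infty$. On any curve $W\subseteq S$ one of the two projections
is finite, so $\#(F_n\cap W)=O(\#\Sigma_n)$. Hence the $F_n$ satisfy the
hypothesis of Corollary \ref{cor:zhang}.

After passing to a subsequence, the uniform probability measures on
$\Sigma_n$ converge weakly to a probability measure $\nu$ on the compact
space $C(\CC)$. Those on $F_n$ then converge to $\nu\times\nu$. We claim that
\begin{equation}\label{eq:product}
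\nu\times\nu=\mu\quad\text{where}\quad\mu=\frac{\omega^2}{\int_S\omega^2}.
\end{equation}

Let $U\subseteq S(\CC)$ be the open set where $\omega$ is positive. Let $f$
be a smooth real function with compact support in $U$ such that
$\omega+dd^cf$ is positive on $U$. Consider the ample bundle
$\cN=\cL_\varphi+\tau\cM$ with $\varphi\in\End(J)\otimes\QQ$ and rational
$\tau>0$. If $(\varphi,\tau)$ is close to $(\psi,0)$, then $\omega_\cN+dd^cf$
is positive on the support of $f$ by \eqref{eq:limit}. It is positive
elsewhere because $\omega_\cN$ is. For $z\in F_n$, Lemma \ref{lem:real}(i)
gives
\[
\hat h_\cN(z)\le\bigl(\diam_\psi(P_n)+2R\|\varphi-\psi\|\bigr)^2+2\tau R^2 .
\]
So Corollary \ref{cor:zhang}, applied with $\varphi$ and $\tau$ fixed, yields
\[
\kappa R^2\bigl(4\|\varphi-\psi\|^2+2\tau\bigr)+\int f\,d(\nu\times\nu)
\ge E(\omega_\cN,f).
\]
We let $(\varphi,\tau)\to(\psi,0)$. By \eqref{eq:limit} and since
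$\int_S\omega^2>0$, we obtain
\begin{equation}\label{eq:variational}
\int f\,d(\nu\times\nu)\ge E(\omega,f).
\end{equation}

Now let $f$ be any smooth real function with compact support in $U$. Then
\eqref{eq:variational} applies to $\epsilon f$ for all real $\epsilon$ close
to $0$, so
\[
\epsilon\int f\,d(\nu\times\nu)\ge E(\omega,\epsilon f)
=\epsilon\int f\,d\mu+O(\epsilon^2).
\]
As $\epsilon$ may have either sign, the two integrals are equal. Thus
$\nu\times\nu$ and $\mu$ agree on $U$. Both are probability measures, and
$\mu(U)=1$ because $\omega^2$ vanishes outside $U$. This proves
\eqref{eq:product}.

Fix a smooth positive area form $\lambda$ on $C(\CC)$ and write
$\mu=\rho\cdot(\lambda\times\lambda)$ with $\rho$ continuous. Projecting
\eqref{eq:product} to the first factor gives $\nu=\rho_1\lambda$ with the
continuous density $\rho_1(x)=\int\rho(x,y)\,d\lambda(y)$. Using
\eqref{eq:product} again we find
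\[
\rho(x,y)=\rho_1(x)\rho_1(y)
\]
almost everywhere, hence everywhere by continuity. But $\rho(x,x)=0$ for all
$x$ by Lemma \ref{lem:omega}. So $\rho_1=0$, which is absurd as $\nu$ has
total mass $1$.
\end{proof}

\section{Unlikely intersections with a curve}\label{sec:unlikely}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
If the theorem fails, there are pairwise distinct $P_n\in C(\Kbar)$ with
$\diam_\psi(P_n)\le(1+|P_n|)/n$. For large $n$, Proposition \ref{prop:large}
gives
\[
2\eta|P_n|^2-c\le(1+|P_n|)^2/n^2 .
\]
So $|P_n|$ is bounded, and therefore $\diam_\psi(P_n)\to0$. This contradicts
Proposition \ref{prop:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\iota:C\to V$ be the normalisation. The genus of $C$ is positive, as $X$
contains no rational curve. The assertion does not change if we enlarge $K$.
So we may embed $C$ in its Jacobian $J$ and assume that we are in the setting
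of Section \ref{sec:real}. We may also assume that all endomorphisms of $X$
are defined over $K$. Then so is every abelian subvariety of $X$, being the
image of an endomorphism. By the universal property of $J$ there is a
homomorphism $u:J\to X$ with
\[
\iota(x)-\iota(y)=u(x-y)\quad\text{for all }x,y\in C(\Kbar).
\]

Suppose $P\in C(\Kbar)$ and that $\iota(P)$ lies in an algebraic subgroup $G$
of codimension at least $2$. The algebraic subgroup $G+u(J)$ contains
$\iota(P)+u(J)$ and hence $V$, so it equals $X$. Thus $J\to X/G$ is
surjective, and the identity component $B$ of its kernel $u^{-1}(G)$ has
codimension at least $2$ in $J$.

Let $G^0$ be the identity component of $G$ and $N=[G:G^0]$. Then
$N\iota(P)\in G^0$. As $G^0$ and $\iota$ are defined over $K$, the same holds
for all conjugates of $P$. If $x$ and $y$ are two of them, then
$N(x-y)\in u^{-1}(G)$, so a positive multiple of $x-y$ lies in $B$. By Lemma
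\ref{lem:real}(ii) we have $\diam_{\psi_B}(P)=0$.

Now assume that $V(\Kbar)\cap X^{[2]}$ is infinite. By the above there are
pairwise distinct $P_n\in C(\Kbar)$ and orthogonal projections
$\psi_n\in\End(J)\otimes\QQ$ of rank at least $2$ with
$\diam_{\psi_n}(P_n)=0$. Since $\|\psi_n\|=1$, we may pass to a subsequence
and suppose that $\psi_n$ converges to some $\psi\in\End(J)\otimes\RR$. The
limit is again a projection. The rank of a projection is its trace, so $\psi$
has rank at least $2$. Lemma \ref{lem:real}(i) gives
\[
\diam_\psi(P_n)\le2\|\psi-\psi_n\|\,|P_n|,
\]
and for large $n$ this contradicts Theorem \ref{thm:diam}.
\end{proof}

\begin{remark}\label{rem:mordell}
Theorem \ref{thm:main} implies Theorem \ref{thm:faltings} by a known
argument, cf.\ \cite[Theorem 5.3]{Pink}. Let $C\subseteq J$ have genus at
least $2$, and let $Q_1,\dots,Q_m$ generate a subgroup of finite index in
$J(K)$. After replacing $Q=(Q_1,\dots,Q_m)$ by a multiple, it generates a
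Zariski dense subgroup of an abelian subvariety $Y\subseteq J^m$. No proper
algebraic subgroup of $J\times Y$ contains the curve $C\times\{Q\}$. Each
$P\in C(K)$ satisfies a relation $NP=\sum a_jQ_j$ with integer coefficients
and $N\ge1$, which places $(P,Q)$ in $(J\times Y)^{[2]}$. So $C(K)$ is
finite.
\end{remark}

\end{document}
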